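\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dk}{\,\bar{d}k}
\newcommand{\dq}{\,\bar{d}q}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{\textbf{#1.}}\ }

\title{Existence, Uniqueness and Breakdown\\ for the Medium Equation of the Simplified Approach\\ to the Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Medium Equation of Lieb's Simplified Approach is an effective equation for the ground state of the repulsive Bose gas. It is much more accurate than the Simple Equation, but the existence and uniqueness of its solutions has been an open problem. We reduce this problem, at every density, to a strictly convex minimization, and we reach hard-core potentials through estimates that are uniform in the height of a soft core. There is at most one solution whose Bogolyubov dispersion relation has no zero away from the origin, and it exists exactly when the minimizer satisfies an explicit inequality. We deduce that there is exactly one solution at \emph{every} density for the benchmark potential $e^{-|x|}$ and for Coulomb potentials of any strength. At low density there is exactly one solution for every potential, hard cores included, and its energy obeys the Lee--Huang--Yang formula with a quantitative error. On the other hand, the general existence theorem known for the Simple Equation is false for the Medium Equation: there are potentials with positive Fourier transform for which physical solutions exist at low and at high densities, but not at some density in between.
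\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

The ground-state energy of the repulsive Bose gas is understood at the two ends of the density range. In a dilute gas it is given by the Lee--Huang--Yang (LHY) formula \cite{LHY57}, which was established in \cite{LY98,YY09,FS20} and, for hard spheres, in \cite{FS23,BBCOS26}. In a dense gas whose potential has a non-negative Fourier transform, it is given by Hartree theory \cite{Li63}. Between these regimes there is no small parameter.

Lieb's Simplified Approach \cite{Li63,LS64} addresses the whole range at once. An uncontrolled closure of the hierarchy of correlation functions leads to a non-linear equation for a single function $u$ on $\R^3$, where $1-u$ is a pair correlation function. There are four versions of this equation, called Complete, Big, Medium and Simple, in decreasing order of complexity \cite{CHJL21,J22,J25}.

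Rigorous work has concentrated on the Simple Equation. Carlen, Jauslin and Lieb proved that it has an integrable solution with $u\le1$ at every density, for every non-negative potential in $L^1\cap L^p$, $p>\frac32$, and that the solution reproduces the LHY formula \cite{CJL20}; see also \cite{CJL21}. Bahri and Jauslin recently extended the theory to hard spheres \cite{BJ26}.

The Medium Equation is considerably more accurate. For the potentials $e^{-|x|}$ and $16e^{-|x|}$, its energy is within $1\%$ and $10\%$ of Monte Carlo data, against $5\%$ and $60\%$ for the Simple Equation \cite{CHJL21}. It has also been used to study a liquid-like regime at intermediate densities \cite{J23}. These results are numerical, and proving that the equation has solutions is posed as an open problem in \cite{J22} and \cite[Chapter~8]{J25}. This is the problem we treat here.

We consider radial potentials $v\ge0$, not almost everywhere zero, of two kinds. A potential is \emph{soft} if it is bounded and $(1+|x|^4)v\in L^1(\R^3)$. It has a \emph{hard core} if $v=\infty$ on a ball $B=\{|x|\le r_0\}$, $r_0>0$, while outside $B$ it is bounded and $(1+|x|^4)v$ is integrable. For a soft potential we set $B=\emptyset$. We write $\hat f(k)=\int e^{ik\cdot x}f(x)\,dx$ and $\bar dk=(2\pi)^{-3}dk$, and $\star$ denotes convolution with respect to $\bar dk$.

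\begin{definition}[Medium Equation]
Let $v$ be soft. A \emph{solution} at density $\rho>0$ is a real radial $u\in L^1(\R^3)$ such that, in the sense of distributions,
\begin{equation}\label{eq:medium}
-\Delta u=S-2\rho\,u*S+\rho^2\,u*u*S,
\end{equation}
with $S=(1-u)v$. Its energy per particle is $e=\frac\rho2\hat S(0)$.
\end{definition}

Inside a hard core the product $(1-u)v$ has no meaning, so there $S$ becomes an unknown.

\begin{definition}[Hard-Core Medium Equation]
Let $v$ have a hard core. A \emph{solution} at density $\rho>0$ consists of a real radial $u\in L^1(\R^3)$ and a finite radial signed measure $S$ satisfying \eqref{eq:medium}, with $u=1$ on $B$ and $S=(1-u)v$ outside $B$. Again $e=\frac\rho2\hat S(0)$.
\end{definition}

The physically meaningful solutions are those with $u\le1$. In Fourier space \eqref{eq:medium} reads $k^2\hat u=\hat S(1-\rho\hat u)^2$, so that, for $k\neq0$,
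\begin{equation}\label{eq:disc}
k^2+4\rho\hat S(k)=k^2\Bigl(\frac{1+\rho\hat u(k)}{1-\rho\hat u(k)}\Bigr)^2\ge0 .
\end{equation}
The function $\frac12|k|(k^2+4\rho\hat S)^{1/2}$ is Bogolyubov's dispersion relation with $\hat S$ in place of $\hat v$.

\begin{definition}[Stability]
The \emph{gap} of a solution is $\gamma=\min_k\bigl(k^2+4\rho\hat S(k)\bigr)$. The solution is \emph{stable} if $\gamma>0$.
\end{definition}

By \eqref{eq:disc}, every solution has $\gamma\ge0$. Stability only excludes the case in which the dispersion relation touches zero at some $k\ne0$.

To state the first result, let $t_+=\max(t,0)$ and
\begin{equation}\label{eq:Omega}
\Omega(t)=\frac{\sqrt{(1+4t)_+}-1}{\sqrt{(1+4t)_+}+1},\qquad \Gamma(t)=\int_0^t\Omega(s)\,ds .
\end{equation}
For soft $v$, define the strictly convex functional
\begin{equation}\label{eq:J}
\mathcal J(\Sigma)=\frac12\int\frac{\Sigma^2}{v}\,dx+\int k^2\,\Gamma\Bigl(\frac{\hat\Sigma(k)}{k^2}\Bigr)\dk
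\end{equation}
on radial functions $\Sigma\in v^{1/2}L^2$, with the convention $0/0=0$. If $v$ has a hard core, we let $v_m$ be the soft potential equal to $m$ on $B$ and to $v$ outside $B$.

\begin{theorem}[Uniqueness and Existence Criterion]\label{thm:main}
For every potential there are continuous functions $\rho(e)$ and $\gamma(e)$ on $(0,\infty)$, with $\rho(e)$ strictly increasing and $\rho(0^+)=0$, such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item A stable solution with density $\rho$ and energy $e$ exists if and only if $\rho=\rho(e)$ and $\gamma(e)>0$. There is at most one stable solution at each density.
\item If $v$ is soft, then $\mathcal J$ has a unique minimizer $\Sigma$ under the constraint $\int\Sigma=2e$. Its Lagrange multiplier is $\rho(e)$, and $\gamma(e)=\min_k(k^2+4\hat\Sigma(k))$. When $\gamma(e)>0$, the solution is given by $\rho\hat u=\Omega(\hat\Sigma/k^2)$.
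\item If $v$ has a hard core, then $\rho(e)$ and $\gamma(e)$ are the limits as $m\to\infty$ of the corresponding quantities for $v_m$. When $\gamma(e)>0$, the solutions for $v_m$ with energy $e$ converge in $L^2$ to the hard-core solution.
\end{enumerate}
\end{theorem}

In particular, the energy of stable solutions increases strictly with the density.

Let $a$ be the scattering length of $v$, let $\phi$ be the scattering solution, and let $\nu=-\Delta\phi$ (see Section~\ref{sec:uniform}). The measure $\nu$ is positive, has mass $4\pi a$, and equals $(1-\phi)v$ outside $B$. Its mean radius is $b=(4\pi a)^{-1}\int|x|\,d\nu$. For hard spheres $a=b=r_0$.

\begin{theorem}[LHY Formula]\label{thm:LHY}
There are universal constants $c,C>0$ such that, for every potential, soft or hard-core, and every $\rho\le c/(ab^2)$, the Medium Equation has exactly one solution. It is stable, it satisfies $u\le1$, and
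\begin{equation}\label{eq:LHY}
\Bigl|\frac{e}{2\pi\rho a}-1-\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}\Bigr|\le C\rho a^2b .
\end{equation}
\end{theorem}

\subsection{Beyond low density}

As in Theorem~\ref{thm:LHY}, uniqueness in the next result holds among all solutions, stable or not.

\begin{theorem}[Potentials of Positive Type]\label{thm:pos}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $v$ be soft with $\hat v>0$. For all large $\rho$ there is exactly one solution. It is stable, it satisfies $u\le1$, and $e/\rho\to\frac12\int v$ as $\rho\to\infty$.
\item In each of the following cases there is exactly one solution at \emph{every} density, and it satisfies $u\le1$, $\hat u\ge0$ and $\hat S\ge0$:
\begin{enumerate}[label=(\alph*)]
\item $v$ is soft, $\hat v\ge0$, and $\hat v\star(\hat v/k^2)\le\hat v$;
\item $v=\alpha e^{-|x|}$ with $0<\alpha\le1$;
\item $v=\alpha/|x|$ with any $\alpha>0$. For this non-integrable potential, a solution means a real radial $u\in L^1\cap L^\infty$ satisfying \eqref{eq:medium} with $S=(1-u)v$.
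\end{enumerate}
\end{enumerate}
\end{theorem}

Some restriction on the potential is unavoidable.

\begin{theorem}[Breakdown]\label{thm:break}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $v$ has a hard core, there is no solution for $\rho r_0^3>6/\pi$. The branch of stable solutions that starts at zero density ends at a finite energy $e_c$, where $\gamma(e_c)=0$.
\item If $v$ is soft and $\hat v$ takes a negative value, there is no stable solution for large $\rho$.
\item For each $\rho>0$, there is no stable solution for $v=\alpha e^{-|x|}$ when $\alpha$ is large enough.
\item Let $V\not\equiv0$ be a smooth potential supported in $1\le|x|\le\frac{21}{20}$, and let
\[
\rho>\rho_1:=\Bigl(23+15\int|\hat V|\dk\Bigr)\Big/\int V .
\]
Then for $v=V$ there is no solution with $u\le1$ at density $\rho$, stable or not. For each such $\rho$, the same is true for some soft potential $v$ with $\hat v>0$.
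\end{enumerate}
\end{theorem}

Part (iv) shows that the existence theorem of \cite{CJL20} does not extend to the Medium Equation, even within the class of potentials of positive type considered in \cite{CHJL21}. By Theorems~\ref{thm:LHY} and~\ref{thm:pos}(i), the last potential in (iv) does have physical solutions at low and at high densities.

\begin{remark}[Scope]
We do not determine the set $\{\gamma(e)>0\}$ explicitly for every potential. For $16e^{-|x|}$ at intermediate densities, for instance, Theorem~\ref{thm:main} gives uniqueness of the stable solution and reduces its existence to the sign of $\gamma(e)$, which we do not evaluate. Nor do we classify unstable solutions in general. We make no claims about the Big and Complete Equations, or about the many-body problem.
\end{remark}

\subsection{Proof strategy: relaxation and strong soft cores}

We follow the plan that Bahri and Jauslin \cite{BJ26} used for the hard-core Simple Equation. One fixes $e$ and computes $\rho$, as in \cite{CJL20}. One then arranges for the potential to enter the estimates only through the measure $\nu$ and a bound on $\sup|\hat S|$. Such estimates are uniform in the height of the core, and so they survive the limit $v_m\to v$.

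Two ingredients of that plan are unavailable here, because the right side of \eqref{eq:medium} is not monotone in $u$. The first is the monotone iteration that constructs solutions. We replace it with monotonicity in Fourier space. With $\sigma=\rho\hat S$ and $w=\rho\hat u$, the equation reads $\sigma/k^2=w/(1-w)^2$. This function of $w$ is increasing on $[-1,1)$, and its inverse is $\Omega$ restricted to $[-\frac14,\infty)$. Since $\Omega$ is non-decreasing on all of $\R$, the relaxed equation $w=\Omega(\sigma/k^2)$ is the Euler--Lagrange equation of a convex functional, and it is solvable for every $e$. Convexity plays a similar role for the mean spherical approximation of classical liquids \cite{AC72,P88}.

The second missing ingredient is the positivity of $S$, which gives $|\hat S|\le\hat S(0)$ in \cite{BJ26}. We replace it with Lemma~\ref{lem:sup}, which bounds $\sup|\hat S|$ by an energy norm, with a constant that depends only on the scattering length.

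Section~\ref{sec:uniform} contains the uniform estimates. Theorems~\ref{thm:main}--\ref{thm:break} are proved in Sections~\ref{sec:constr}--\ref{sec:break}, in that order. The letters $c,C$ denote universal constants unless stated otherwise.

%=====================================================================
\section{Estimates Uniform in the Potential}\label{sec:uniform}
%=====================================================================

Let $D(t)=t-\Omega(t)$. For $t\ge-\frac14$ we have $\Omega=t(1-\Omega)^2$ and $D=t\,\Omega(2-\Omega)$, while $\Omega=-1$ for $t\le-\frac14$. Also $\Omega(1)=(1-\Omega(1))^2>\frac13$, and $\Omega(t)=t-2t^2+O(t^3)$ near $0$. It follows that
\begin{gather}
|\Omega(t)|\le\min(1,4|t|),\qquad t\,\Omega(t)\ge\tfrac13\min(|t|,t^2),\qquad 0\le\Omega(t)\le t\ \ (t\ge0),\label{eq:Om}\\
|D(t)|\le3|t|\min(1,4|t|),\qquad |D(t)-2t^2|\le C\min(t^2,|t|^3),\label{eq:D}\\
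|D'(t)|\le C\min(1,|t|)\qquad(t\ge-\tfrac18).\label{eq:Dp}
\end{gather}

\subsection{Relaxed solutions}

Let $\cM$ be the space of real radial measures that are the sum of a function in $L^1\cap L^2$ and, if $B\neq\emptyset$, a multiple of the surface measure on $\partial B$. For $\tau\in\cM$, the transform $\hat\tau$ is bounded, and it is the sum of an $L^2$ function and a term $O(1/|k|)$. Hence $\hat\tau/|k|\in L^2$.

Let $\dot H^1=\{g\in L^6:\nabla g\in L^2\}$. A radial $g\in\dot H^1$ is continuous away from the origin, and
\begin{equation}\label{eq:radial}
|g(x)|\le\frac{\|\nabla g\|_2}{\sqrt{4\pi|x|}},\qquad \int g\,d\tau=\int\hat g\,\hat\tau\dk\quad(\tau\in\cM).
\end{equation}
The second formula extends from test functions by the Sobolev and trace inequalities. We denote by $\cH$ the space of those $\tau\in\cM$ that vanish where $v=0$ and for which
\begin{equation}\label{eq:norm}
\|\tau\|^2=\int_{B^c}\frac{\tau^2}{v}\,dx+\int\frac{\hat\tau^2}{k^2}\dk
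\end{equation}
is finite. The corresponding inner product is $\langle\cdot,\cdot\rangle$.

\begin{definition}[Relaxed Solution]
A triple $(\rho,f,\Sigma)$, with $\rho>0$, $f\in H^1$ real and radial, and $\Sigma\in\cM$, is \emph{admissible} if $f=\rho$ on $B$ and $\Sigma=v(\rho-f)$ outside $B$. We always write
\[
w=\hat f,\qquad\sigma=\hat\Sigma,\qquad e=\tfrac12\sigma(0),\qquad M=\sup|\sigma|,\qquad\gamma=\min_k\bigl(k^2+4\sigma(k)\bigr).
\]
An admissible triple is a \emph{relaxed solution} if $w=\Omega(\sigma/k^2)$.
\end{definition}

For an admissible triple, $\Sigma\in\cH$. By the Cauchy--Schwarz inequality and the moment condition on $v$, the measure $|\Sigma|$ has a finite second moment. We identify a solution $(u,S)$ with the triple $(\rho,\rho u,\rho S)$.

\begin{lemma}\label{lem:fourier}
Every solution is an admissible triple with $w\le1$. The set $X=\{w<-1\}$ is contained in $\{k^2\le4M\}$. Outside $X$ we have $w=\Omega(\sigma/k^2)$, and on $X$ we have $\sigma<0$ and $w<\Omega(\sigma/k^2)$. The stable solutions are exactly the relaxed solutions with $\gamma>0$.
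\end{lemma}

\begin{proof}
\step{Solutions} The function $w$ is real, continuous, tends to $0$ at infinity, and satisfies
\begin{equation}\label{eq:quad}
k^2w=\sigma(1-w)^2 .
\end{equation}
Hence $w\ne1$ for $k\neq0$, and so $w<1$ there. Since $w$ and $\sigma$ are bounded, \eqref{eq:quad} gives $f\in L^2$. It also gives $\Sigma=-\Delta f+h$, where $\hat h=\sigma w(2-w)\in L^2$. Thus $\Sigma=h$ in the interior of $B$ and $\Sigma=v(\rho-f)$ outside $B$. As $\Sigma$ is a radial measure, $\Sigma\in\cM$. Then $\sigma/|k|\in L^2$, and \eqref{eq:quad} gives $f\in H^1$.

For $k\ne0$, \eqref{eq:disc} shows that $w(k)=-1$ if and only if $k^2+4\sigma(k)=0$. This cannot happen for $k^2>4M$, so $w>-1$ there. The remaining statements about $X$ follow from \eqref{eq:quad} and the definition of $\Omega$. If $\gamma>0$, then $w\neq-1$ for all $k\ne0$. Thus $X=\emptyset$, and the triple is a relaxed solution.

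\step{Integrability} Conversely, take a relaxed solution with $\gamma>0$. It satisfies \eqref{eq:quad}, so it only remains to show that $f\in L^1$. We have
\[
w=\frac{4\sigma}{(P+|k|)^2},\qquad P=\sqrt{k^2+4\sigma}.
\]
The function $\sigma$ has bounded derivatives up to order two, and $P/(1+|k|)$ is bounded below. Therefore $w$, $\nabla w$ and $\nabla^2w$ are $O(|k|^{-2})$ at infinity. Near the origin, $w$ and $\nabla w$ are bounded and $\nabla^2w=O(|k|^{-1})$. So $w\in H^2$, that is, $(1+|x|^2)f\in L^2$. This implies $f\in L^1$.
\end{proof}

For an admissible triple and $\tau\in\cH$, we integrate $\rho-f$ against $\tau$ and use \eqref{eq:radial}:
\begin{equation}\label{eq:pair}
\rho\,\hat\tau(0)=\int_{B^c}\frac{\Sigma\,\tau}{v}+\int w\,\hat\tau\dk .
\end{equation}
In particular, taking $\tau=\Sigma$,
\begin{equation}\label{eq:energy}
2e\rho=\int_{B^c}\frac{\Sigma^2}{v}+\int\sigma w\dk .
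\end{equation}
For solutions and for relaxed solutions alike, Lemma~\ref{lem:fourier} and \eqref{eq:Om} give
\begin{equation}\label{eq:coerc}
\sigma w\ge\tfrac13\min\bigl(|\sigma|,\sigma^2/k^2\bigr).
\end{equation}
So $e>0$, since otherwise $\Sigma=0$ and $f=0$, which is not admissible. For a solution, \eqref{eq:quad} at $k=0$ then gives the sum rule $\rho\int u=1$.

\subsection{Bounds in terms of the scattering length}

We recall the basic facts about the scattering length (see \cite[Appendix~C]{LSSY05}). It is defined by
\begin{equation}\label{eq:a}
4\pi a=\min\Bigl\{\int|\nabla\varphi|^2+\int_{B^c}v(1-\varphi)^2:\ \varphi\in\dot H^1,\ \varphi=1\text{ on }B\Bigr\}.
\end{equation}
The minimizer $\phi$ is radial, and $0\le\phi\le1$. The measure $\nu=-\Delta\phi\in\cM$ is positive, has mass $4\pi a$, and equals $(1-\phi)v$ outside $B$. As in \eqref{eq:pair},
\begin{equation}\label{eq:nu}
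\langle\nu,\tau\rangle=\hat\tau(0)\quad(\tau\in\cH),\qquad\|\nu\|^2=4\pi a .
\end{equation}
By Jensen's inequality, $1\ge\phi(0)=\int(4\pi|x|)^{-1}d\nu\ge a/b$. Hence $a\le b$.

\begin{lemma}[Uniform bound in momentum]\label{lem:sup}
For every $\tau\in\cH$, we have $\sup_k|\hat\tau(k)|^2\le100\pi a\,\|\tau\|^2$.
\end{lemma}

\begin{proof}
Since $\tau$ is radial, $\hat\tau(k)=\int j\,d\tau$ with $j(x)=\sin(|k||x|)/(|k||x|)$. For every $k$ we have $|j|\le1$ and $|\nabla j|\le2/|x|$. Write $j=(1-\phi)j+\phi j$. By \eqref{eq:radial} and the Cauchy--Schwarz inequality,
\[
|\hat\tau(k)|^2\le\|\tau\|^2\Bigl(\int_{B^c}v(1-\phi)^2+\|\nabla(\phi j)\|_2^2\Bigr).
\]
Hardy's inequality gives $\|\nabla(\phi j)\|_2\le\|\nabla\phi\|_2+2\|\phi/|x|\|_2\le5\|\nabla\phi\|_2$. So the bracket is at most $25\cdot4\pi a$.
\end{proof}

\begin{lemma}[A priori bounds]\label{lem:apriori}
Every solution and every relaxed solution satisfies
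\begin{equation}\label{eq:apriori}
2e\le M\le C\sqrt a\,\|\Sigma\|,\qquad \|\Sigma\|\le C\bigl(\sqrt{e\rho}+a^{5/2}e\rho\bigr).
\end{equation}
Relaxed solutions also satisfy $\rho\le2e/(\pi a)$ and $\|\nabla f\|_2\le4\|\Sigma\|$.
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:sup}. For the second, let $K=\pi/(100a)$. By Lemma~\ref{lem:sup},
\[
\int_{|k|\le K}\frac{\sigma^2}{k^2}\dk\le\frac{M^2K}{2\pi^2}\le\frac12\|\Sigma\|^2 .
\]
For $|k|>K$ we have $\sigma^2/k^2\le(1+M/K^2)\min(|\sigma|,\sigma^2/k^2)$. With \eqref{eq:energy} and \eqref{eq:coerc}, this gives
\[
\|\Sigma\|^2\le12\,e\rho\,(1+M/K^2)\le Ce\rho\,\bigl(1+a^{5/2}\|\Sigma\|\bigr),
\]
and \eqref{eq:apriori} follows.

For a relaxed solution, \eqref{eq:Om} gives $|w|\le4|\sigma|/k^2$, hence the bound on $\nabla f$, and also $k^2w^2\le4\sigma w$. Taking $\tau=\nu$ in \eqref{eq:pair} and using \eqref{eq:energy}, we find
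\[
(4\pi a\rho)^2\le\|\nu\|^2\Bigl(\int_{B^c}\frac{\Sigma^2}v+\int k^2w^2\dk\Bigr)\le4\pi a\cdot8e\rho .\qedhere
\]
\end{proof}

\begin{lemma}[Equicontinuity]\label{lem:equi}
If $(\tau_n)$ is bounded in $\cH$, then $(\hat\tau_n)$ is uniformly bounded and has a locally uniformly convergent subsequence.
\end{lemma}

\begin{proof}
The uniform bound is Lemma~\ref{lem:sup}. Let $\chi\in C_c^\infty$ equal $1$ near $B$. By the Cauchy--Schwarz inequality, $\int|x|\,|(1-\chi)\tau_n|$ is bounded, so the Fourier transforms of $(1-\chi)\tau_n$ have bounded gradients. The gradient of $\widehat{\chi\tau_n}$ is the pairing of $\tau_n$ with $ix\chi e^{ik\cdot x}$. This function is bounded in $\dot H^1$, locally uniformly in $k$. The Arzel\`a--Ascoli theorem now applies.
\end{proof}

%=====================================================================
\section{Construction of the Relaxed Solution}\label{sec:constr}
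%=====================================================================

\begin{lemma}[Uniqueness and monotonicity]\label{lem:mono}
Two distinct relaxed solutions for the same potential satisfy $(\rho-\rho')(e-e')>0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:pair} to both triples with $\tau=\Sigma-\Sigma'$, and subtract:
\begin{equation}\label{eq:mono}
2(\rho-\rho')(e-e')=\int_{B^c}\frac{(\Sigma-\Sigma')^2}{v}+\int(w-w')(\sigma-\sigma')\dk .
\end{equation}
Both integrands are non-negative, because $\Omega$ is non-decreasing. Suppose that the right side vanishes. Then $w=w'$, and $\Sigma-\Sigma'$ is supported in $B$, so $\sigma-\sigma'$ is real-analytic. Since $\Omega$ is injective near $0$, we have $\sigma=\sigma'$ for large $|k|$, hence everywhere. Finally $\rho=\rho'$ by \eqref{eq:energy}.
\end{proof}

\subsection{Soft potentials}

\begin{lemma}\label{lem:soft}
Let $v$ be soft and $e>0$. Then $\mathcal J$ has a unique minimizer under the constraint $\int\Sigma=2e$. Together with its Lagrange multiplier $\rho$, it defines a relaxed solution with energy $e$.
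\end{lemma}

\begin{proof}
Write $\Sigma=v^{1/2}y$, with $y\in L^2$ radial. The map $y\mapsto\Sigma$ is bounded into $L^1\cap L^2$, so $y\mapsto\sigma/|k|$ is bounded into $L^2$. The function $\Gamma$ is convex and $C^1$, with $0\le\Gamma(t)\le2t^2$ and $|\Gamma'(t)|\le4|t|$. Thus
\[
y\longmapsto\tfrac12\|y\|_2^2+\int k^2\,\Gamma(\sigma/k^2)\dk
\]
is continuous, strictly convex, coercive and G\^ateaux differentiable. It has a unique minimizer on the hyperplane $\int v^{1/2}y=2e$.

Define $f$ by $\hat f=\Omega(\sigma/k^2)$. Then $f\in H^1$ by \eqref{eq:Om}. The Euler--Lagrange equation is $y+v^{1/2}f=\rho v^{1/2}$ for some $\rho\in\R$, which gives $\Sigma=v(\rho-f)$. Pairing the equation with $y$ yields $2e\rho=\|y\|_2^2+\int\sigma w\dk>0$, so $\rho>0$.
\end{proof}

\subsection{The hard-core limit}

\begin{lemma}[Convergence]\label{lem:conv}
Let $(\rho_n,f_n,\Sigma_n)$ be relaxed solutions with energies $e_n\to e>0$. Assume either that they all correspond to $v$, or that $v$ has a hard core and they correspond to $v_{m_n}$ with $m_n\to\infty$. Then $v$ has a relaxed solution with energy $e$, and
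\[
\rho_n\to\rho,\qquad f_n\to f\text{ in }L^2,\qquad \sigma_n\to\sigma\text{ locally uniformly},\qquad\gamma_n\to\gamma .
\]
\end{lemma}

\begin{proof}
\step{Compactness} By \eqref{eq:a}, the scattering length of $v_m$ increases with $m$ and is at most $a$. Lemma~\ref{lem:apriori} therefore shows that $\rho_n$ stays in a compact subset of $(0,\infty)$. It also shows that $\sup|\sigma_n|$, $\|\nabla f_n\|_2$ and $\|\Sigma_n\|$ are bounded. Here $\|\Sigma_n\|$ is computed with the $n$-th potential, and it dominates the norm \eqref{eq:norm} for $v$.

By Lemma~\ref{lem:equi}, along a subsequence, $\rho_n\to\rho>0$ and $\sigma_n\to\sigma$ boundedly and locally uniformly. Hence $\sigma(0)=2e$ and $\gamma_n\to\gamma$. By \eqref{eq:Om} and dominated convergence, $w_n\to w=\Omega(\sigma/k^2)$ in $L^2$. So $f_n\to f$ in $L^2$, and $f\in H^1$. Moreover $\Sigma_n$ converges to the tempered distribution $\Sigma$ with $\hat\Sigma=\sigma$.

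\step{Admissibility} Outside $B$, passing to the limit gives $\Sigma=v(\rho-f)$. If $B=\emptyset$, the triple is therefore admissible. Otherwise $f=\rho$ on $B$: either $f_n=\rho_n$ there, or $\int_B(\rho_n-f_n)^2\le\|\Sigma_n\|^2/m_n\to0$.

Next, $\Sigma=-\Delta f+h$ with $\hat h=k^2D(\sigma/k^2)$, and $\hat h\in L^2$ by \eqref{eq:D}. So $\Sigma=h$ in the interior of $B$. Thus $\Sigma$ differs from a function in $L^1\cap L^2$ by a radial element of $H^{-1}$ supported on $\partial B$. Such an element annihilates the radial $H^1$ functions that vanish on $\partial B$, so it is a multiple of the surface measure. Hence $\Sigma\in\cM$, and the limit is a relaxed solution.

By Lemma~\ref{lem:mono} the limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:mono}--\ref{lem:conv}, for every potential and every $e>0$ there is exactly one relaxed solution with energy $e$. Let $\rho(e)$ and $\gamma(e)$ be its density and its gap. They are continuous by Lemma~\ref{lem:conv}. The function $\rho(e)$ is strictly increasing by Lemma~\ref{lem:mono}, and $\rho(0^+)=0$ by Lemma~\ref{lem:apriori}. Part (i) now follows from Lemma~\ref{lem:fourier}, part (ii) from Lemma~\ref{lem:soft}, and part (iii) from Lemma~\ref{lem:conv}.
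\end{proof}

%=====================================================================
\section{The LHY Formula}\label{sec:LHY}
%=====================================================================

Set
\[
\mu=4\pi a\rho,\qquad\theta(k)=1-\frac{\hat\nu(k)}{4\pi a}.
\]
We have $0\le1-\frac{\sin t}t\le\min(2,t)$ and $\int_0^\infty(1-\frac{\sin t}{t})\,t^{-2}dt=\frac\pi4$. Averaging over $\nu$ gives
\begin{equation}\label{eq:theta}
0\le\theta(k)\le\min(2,b|k|),\qquad\int_0^\infty\frac{\theta(k)}{k^2}\,dk=\frac{\pi b}4 .
\end{equation}
The hypothesis of Theorem~\ref{thm:LHY} says that $b\sqrt\mu$ is small. Since $a\le b$, so is $\rho a^3$.

\begin{lemma}\label{lem:close}
If $\rho ab^2$ is smaller than a universal constant, then every solution and every relaxed solution at density $\rho$ satisfies
\begin{gather}
\|\Sigma\|\le C\rho\sqrt a,\qquad M\le C\mu,\qquad\|\Sigma-\rho\nu\|\le C\sqrt a\,\mu^{3/2},\label{eq:close1}\\
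|\sigma(k)-\mu|\le C\mu\bigl(a\sqrt\mu+\theta(k)\bigr).\label{eq:close2}
\end{gather}
Moreover $\sigma\ge-k^2/8$ and $\gamma>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori},
\[
\|\Sigma\|\le C\bigl(\rho\sqrt a\,\|\Sigma\|\bigr)^{1/2}+C\rho a^3\|\Sigma\| .
\]
This gives the first two bounds in \eqref{eq:close1}. Subtracting \eqref{eq:nu}, multiplied by $\rho$, from \eqref{eq:pair} gives
\begin{equation}\label{eq:diff}
\langle\Sigma-\rho\nu,\tau\rangle=\int\hat\tau\,\Bigl(\frac\sigma{k^2}-w\Bigr)\dk\qquad(\tau\in\cH).
\end{equation}
Take $\tau=\Sigma-\rho\nu$. Let $X$ be as in Lemma~\ref{lem:fourier}, with $X=\emptyset$ for a relaxed solution. On $X$ we have $k^2\le4M\le C\mu$, so $\hat\nu>0$ by \eqref{eq:theta}. We also have $\sigma<0$ there. Thus $\hat\tau<0$ and $w<\Omega(\sigma/k^2)$ on $X$, and replacing $w$ with $\Omega(\sigma/k^2)$ can only increase the right side of \eqref{eq:diff}. By Lemma~\ref{lem:sup} and \eqref{eq:D},
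\[
\|\tau\|^2\le\sup|\hat\tau|\int\bigl|D(\sigma/k^2)\bigr|\dk\le C\sqrt a\,\|\tau\|\,M^{3/2}.
\]
This is the third bound in \eqref{eq:close1}. Lemma~\ref{lem:sup} then gives $|\sigma-\rho\hat\nu|\le Ca\mu^{3/2}$, which implies \eqref{eq:close2}.

For $k^2\le8M$, \eqref{eq:close2} and \eqref{eq:theta} show that $\sigma>0$. For $k^2>8M$ we have $\sigma>-k^2/8$. Hence $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LHY}]
\step{Existence and uniqueness} As long as $\rho(e)$ is in the range of Lemma~\ref{lem:close}, we have $2e\le M\le Ca\rho(e)$. So $\rho(e)$ leaves this range for large $e$, and by continuity every density in the range is attained. By Lemma~\ref{lem:close}, the corresponding relaxed solution has $\gamma>0$, and every solution at that density is stable. Theorem~\ref{thm:main} gives existence and uniqueness.

\step{The energy} Taking $\tau=\nu$ in \eqref{eq:diff} gives the analogue of the identity used in \cite{CJL20,BJ26}:
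\[
2e-\mu=\frac{2a}{\pi}\int_0^\infty\bigl(1-\theta(k)\bigr)\,k^2D\bigl(\sigma(k)/k^2\bigr)\,dk .
\]
By \eqref{eq:D}, \eqref{eq:Dp} and Lemma~\ref{lem:close}, the integrand differs from $k^2D(\mu/k^2)$ by at most
\[
C\mu\bigl(a\sqrt\mu+\theta(k)\bigr)\min(1,\mu/k^2).
\]
By \eqref{eq:theta}, the integral of this error is at most $C\mu^2(a+b)\le2C\mu^2b$.

For the main term put $z=\Omega(\mu/k^2)$. Then $k=\sqrt\mu\,(1-z)/\sqrt z$ and $k^2D(\mu/k^2)=\mu z(2-z)$. Integrating by parts,
\[
\int_0^\infty k^2D(\mu/k^2)\,dk=2\mu^{3/2}\int_0^1\frac{(1-z)^2}{\sqrt z}\,dz=\frac{32}{15}\mu^{3/2}.
\]
Therefore $2e=\mu\bigl(1+\frac{64}{15\pi}a\sqrt\mu+O(ab\mu)\bigr)$, which is \eqref{eq:LHY}.

\step{The bound $u\le1$} Let $h=\Sigma+\Delta f$, so that $\hat h=k^2D(\sigma/k^2)$. We compare it with the function $h_0$ defined by $\hat h_0=2\rho^2\hat\nu^2/k^2$. By Jensen's inequality,
\[
h_0(x)=2\rho^2\iint\frac{d\nu(y)\,d\nu(y')}{4\pi|x-y-y'|}\ge\frac{\mu^2}{2\pi(|x|+2b)} .
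\]
By \eqref{eq:D} and \eqref{eq:close1},
\[
\|h-h_0\|_\infty\le C\int_0^\infty\min\Bigl(\mu^2,\frac{\mu^3}{k^2}\Bigr)dk+2\|\Sigma-\rho\nu\|\,\|\Sigma+\rho\nu\|\le C\mu^{5/2}.
\]
On the other hand $\|\nabla f\|_2\le4\|\Sigma\|\le C\rho\sqrt a$. So, by \eqref{eq:radial}, there is a universal $C_1$ such that $f\le\rho$ for $|x|\ge C_1a$.

If $b\sqrt\mu$ is small enough, the two displays above give $h\ge0$ for $|x|\le C_1a$. On the set $\{|x|<C_1a\}\setminus B$ we then have $(-\Delta+v)(\rho-f)=h\ge0$, with $\rho-f\ge0$ on the boundary. The weak maximum principle gives $f\le\rho$ there too.
\end{proof}

%=====================================================================
\section{Potentials of Positive Type}\label{sec:pos}
%=====================================================================

\subsection{High density}

\begin{lemma}\label{lem:high}
Let $v$ be soft. There is a relaxed solution at every density, and $u=f/\rho$ satisfies $\int v(1-u)^2\le\int v$. As $\rho\to\infty$, we have $\|u\|_\infty\to0$, and $\sigma/\rho\to\hat v$ uniformly.
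\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:energy}, $(2e)^2\le\int v\cdot\int\Sigma^2/v\le2e\rho\int v$. Hence $\rho(e)\ge2e/\int v$, so every density is attained. Also $\int v(1-u)^2\le2e/\rho\le\int v$. In particular $S=v(1-u)$ is bounded in $L^2$, uniformly in $\rho$. Since $|\hat u|\le\min(1/\rho,4|\hat S|/k^2)$, for every $K>0$ we have
\[
\|u\|_\infty\le\int|\hat u|\dk\le C\bigl(K^3/\rho+K^{-1/2}\|S\|_2\bigr).
\]
Letting $\rho\to\infty$ and then $K\to\infty$ gives $\|u\|_\infty\to0$. Hence $S\to v$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}(i)]
Since $v$ is bounded and $\hat v\ge0$, we have $\hat v\in L^1$. Every solution and every relaxed solution has $\sigma=\rho\hat v-\hat v\star w$ and $w\le1$. Therefore
\[
k^2+4\sigma(k)\ge k^2+4\rho\hat v(k)-4\int\hat v\dq .
\]
Because $\hat v$ is continuous and positive, the right side is positive for all $k$ once $\rho$ is large. Then the relaxed solution is a solution, and every solution is stable. Theorem~\ref{thm:main} and Lemma~\ref{lem:high} complete the proof.
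\end{proof}

\subsection{All densities}

\begin{proof}[Proof of Theorem~\ref{thm:pos}(ii)]
Fix $\rho>0$. We first solve a truncated equation, and then show that the truncation is inactive.

\step{The truncated equation} Let $\mathcal K$ be the set of radial functions with $0\le w\le\min(1,\rho\hat v/k^2)$. In all three cases this upper bound is in $L^1\cap L^\infty$, so $\mathcal K$ is convex and weakly compact in $L^2$. For $w\in\mathcal K$ define
\[
\sigma=\rho\hat v-\hat v\star w,\qquad Tw=\Omega(\sigma_+/k^2).
\]
Then $\sigma\le\rho\hat v$, so $T\mathcal K\subset\mathcal K$ by \eqref{eq:Om}. Suppose that $w_n\to w$ weakly in $\mathcal K$. Since $\hat v\in L^{6/5}+L^2$, we have $\hat v\star w_n\to\hat v\star w$ pointwise. By dominated convergence, $Tw_n\to Tw$ in $L^2$. So $T$ is continuous and compact, and it has a fixed point $w$ by Schauder's theorem.

Let $\hat f=w$, $u=f/\rho$ and $S=(1-u)v$. Then $\sigma=\rho\hat S$ and
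\begin{equation}\label{eq:trunc}
0\le k^2\hat u\le\hat S_+\le\hat v .
\end{equation}
We claim that $\sigma\ge0$.

\step{Case (a)} By \eqref{eq:trunc}, $\hat S=\hat v-\hat v\star\hat u\ge\hat v-\hat v\star(\hat v/k^2)\ge0$.

\step{Case (b)} Here $\hat v=8\pi\alpha(1+k^2)^{-2}$ and $(-\Delta)^{-1}v=\alpha\bigl(2-(2+|x|)e^{-|x|}\bigr)/|x|$. The Fourier transform of $v\cdot(-\Delta)^{-1}v$ is
\begin{equation}\label{eq:born}
\hat v\star(\hat v/k^2)=\alpha\,\frac{(1+k^2)(10+k^2)}{(4+k^2)^2}\,\hat v\le\frac{9\alpha}8\,\hat v ,
\end{equation}
where we used $9(4+k^2)^2-8(1+k^2)(10+k^2)=(k^2-8)^2$. Let
\[
p=\frac1{\hat v(0)}\int\hat v\,\hat u\dk,\qquad p_0=\frac1{\hat v(0)}\int\frac{\hat v^2}{k^2}\dk=\frac{5\alpha}8 .
\]
By \eqref{eq:trunc}, $\hat S\hat u\ge k^2\hat u^2$. Applying the Cauchy--Schwarz inequality to each of two terms,
\[
\hat v(0)\,p=\int vu=\int vu^2+\int\hat S\hat u\dk\ge\hat v(0)\Bigl(p^2+\frac{p^2}{p_0}\Bigr).
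\]
So $p\le p_0/(1+p_0)$. The average of $\hat v(k-q)$ over the directions of $q$ is
\[
\frac{8\pi\alpha}{(1+k^2+q^2)^2-4k^2q^2}\ge\frac{\hat v(k)\hat v(q)}{\hat v(0)} .
\]
The function $\hat v/k^2-\hat u$ is radial and non-negative, so $\hat v\star(\hat v/k^2-\hat u)\ge(p_0-p)\hat v$. Combining this with \eqref{eq:born},
\[
\hat v\star\hat u\le\Bigl(\frac95p_0-\frac{p_0^2}{1+p_0}\Bigr)\hat v\le\frac{23}{26}\,\hat v ,
\]
because the bracket increases with $p_0$ and $p_0\le\frac58$. Hence $\hat S>0$.

\step{Case (c)} Here $\hat v=4\pi\alpha/k^2$. The function $U=\hat v\star w$ is continuous and tends to $0$ at infinity. So $\sigma$ is continuous for $k\ne0$, tends to $+\infty$ at the origin, and tends to $0$ at infinity. In the variable $k$,
\[
(-\Delta)^{1/2}\sigma=\alpha\bigl((2\pi)^3\rho\,\delta_0-w\bigr).
\]
If $\sigma$ were negative somewhere, it would have a negative global minimum at some $k_0\ne0$. Near $k_0$ we would have $w=0$, so $\sigma$ would be smooth there and
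\[
0=(-\Delta)^{1/2}\sigma(k_0)=\frac1{\pi^2}\,\mathrm{p.v.}\!\int\frac{\sigma(k_0)-\sigma(q)}{|k_0-q|^4}\,dq<0 .
\]
This is a contradiction, and the claim is proved.

\step{Integrability} Since $\sigma\ge0$, the fixed point satisfies $w=\Omega(\sigma/k^2)$ and \eqref{eq:quad}. In cases (a) and (b) it is a relaxed solution with $\gamma>0$, so Lemma~\ref{lem:fourier} applies. In case (c), write $w=\Psi(k,U(k))$, where
\[
\Psi(k,U)=\frac{4s}{\bigl(k^2+\sqrt{k^4+4s}\bigr)^2},\qquad s=4\pi\alpha\rho-k^2U .
\]
On the graph of $U$ we have $0\le s\le4\pi\alpha\rho$, and $s\to4\pi\alpha\rho$ as $k\to0$. So $\Psi$ is smooth near the graph, and on the graph its partial derivatives of order at most two are $O((1+k^2)^{-1})$. Now $\nabla U$ is a multiple of the Riesz transform of $w$, so $\nabla U\in L^2\cap L^4$. The chain rule gives $\nabla w\in L^2$. This in turn gives $\nabla^2U\in L^2$, and then $\nabla^2w\in L^2$. Thus $w\in H^2$ and $u\in L^1$. Also $u\in L^\infty$, since $w\in L^1$.

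\step{The bound $u\le1$} Since $w\ge0$, it suffices to show that $\int w\dk\le\rho$. In cases (a) and (b), this follows by integrating $\hat v\star w\le\rho\hat v$ over $k$. In case (c), multiply the same inequality by $k^2$, let $|k|\to\infty$, and use Fatou's lemma.

\step{Uniqueness} Let $u'$ be any solution at the same density. It satisfies \eqref{eq:quad} for $k\neq0$, and so $w'<1$ there. Where $w'\ge-1$, we have $w'=\Omega(\sigma'/k^2)$. Where $w'<-1$, we have $w'<0\le w$ and $\sigma'<0\le\sigma$. In both cases $(w-w')(\sigma-\sigma')\ge0$. On the other hand, Plancherel's theorem gives
\[
\int(w-w')(\sigma-\sigma')\dk=-\int v\,(f-f')^2 .
\]
So $v(f-f')=0$, and $\sigma'=\sigma\ge0$. It follows that $w'=\Omega(\sigma/k^2)=w$.
\end{proof}

%=====================================================================
\section{Breakdown}\label{sec:break}
%=====================================================================

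\subsection{Closing of the gap}

\begin{proof}[Proof of Theorem~\ref{thm:break}(i)]
We use a positive-definite test function, as in the linear programming bounds for sphere packings \cite{CE03}. Let $\chi$ be the indicator function of the ball of radius $r_0/2$. Then $\chi*\chi$ is supported in $B$. For any solution, since $w\le1$,
\[
\rho\Bigl(\int\chi\Bigr)^2=\int f\cdot(\chi*\chi)=\int w\,\hat\chi^2\dk\le\int\chi .
\]
Hence $\rho r_0^3\le6/\pi$.

Suppose now that there are stable solutions with $e_n\to\infty$. Their densities are bounded, so $\tau_n=\Sigma_n/e_n$ is bounded in $\cH$ by Lemma~\ref{lem:apriori}. By Lemma~\ref{lem:equi}, along a subsequence, $\hat\tau_n$ converges boundedly and locally uniformly to a function $\psi$. We have $\psi(0)=2$, and $\psi\ge0$ because $\sigma_n\ge-k^2/4$. By \eqref{eq:energy}, $\int_{B^c}\tau_n^2/v\le2\rho_n/e_n\to0$. So $\psi$ is the Fourier transform of a distribution supported in $B$, and is real-analytic.

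Therefore $\psi>0$ almost everywhere. It follows that $\sigma_n\to+\infty$ and $w_n\to1$ almost everywhere, so $f_n\to\delta_0$ as distributions. This is impossible, because each $f_n$ is constant on $B$.

Thus $\gamma(e)\le0$ for large $e$. By Lemma~\ref{lem:close}, $\gamma(e)>0$ for small $e$. Since $\gamma$ is continuous, it has a first zero $e_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}(ii)]
If $\hat v(k_0)<0$, then Lemma~\ref{lem:high} shows that the relaxed solution has $k_0^2+4\sigma(k_0)\to-\infty$ as $\rho\to\infty$. The claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}(iii)]
Suppose that there are stable solutions $u_n$ at density $\rho$ with $\alpha_n\to\infty$. By Lemma~\ref{lem:high}, $1-u_n$ is bounded in $L^2(e^{-|x|}dx)$. Pass to a subsequence along which $1-u_n$ converges weakly in this space to some $g$, and $w_n$ converges weak-$*$ in $L^\infty$ to some $w$. Then $w$ is the Fourier transform of the locally square-integrable function $\rho(1-g)$.

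Moreover $\sigma_n/(\rho\alpha_n)$ converges pointwise to the Fourier transform $\psi$ of $e^{-|x|}g$. This function is non-negative, because $\sigma_n\ge-k^2/4$. It is real-analytic, because $e^{-3|x|/4}g\in L^1$.

If $\psi\equiv0$, then $g=0$, and $w$ is a non-zero multiple of $\delta_0$, which is not bounded. Otherwise $\psi>0$ almost everywhere. Then $w=1$ and $\rho(1-g)=\delta_0$, which is not a function. Both cases are contradictory.
\end{proof}

\subsection{Absence of physical solutions}

Part (iv) has to exclude unstable solutions as well. For these, $w$ has no a priori lower bound. We obtain one by locating the points at which $w$ can cross $-1$.

\begin{lemma}\label{lem:shell}
Let $V$ and $\rho>\rho_1$ be as in Theorem~\ref{thm:break}(iv). There is $\delta>0$, depending on $V$ and $\rho$, with the following property. If $W=0$, or if $W$ is a soft potential with scattering length $a_W\le\delta$, then there is no solution with $u\le1$ for $v=V+W$ at density $\rho$.
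\end{lemma}

\begin{proof}
Suppose that there is one. Let $g=\rho-f\ge0$, so that $\Sigma=Vg+Wg\ge0$. Regarding radial functions as functions of $k>0$, write
\[
k\,\sigma(k)=F(k)+R(k),\qquad F(k)=\int\sin(k|x|)\,\frac{Vg}{|x|}\,dx,\qquad|R(k)|\le k\,s,
\]
where $s=\int Wg$. Let $\Lambda=\int Vg/|x|$. Then $|F|\le\Lambda$ and $2e\le\frac{21}{20}\Lambda+s$.

\step{The contribution of $W$} On the support of $V$ we have $\sin(4|x|)\le-\frac34$. Also $\sigma(4)\ge-4$ by \eqref{eq:disc}. Hence
\begin{equation}\label{eq:Lambda}
\tfrac34\Lambda\le16+4s,\qquad\text{and so}\qquad e\le C(1+s).
\end{equation}
If $W\ne0$, let $\phi_W$ be its scattering solution. Since $Wg\le\Sigma$, the Cauchy--Schwarz inequality gives
\[
s\le\int Wg\,(1-\phi_W)+\int\Sigma\,\phi_W\le\sqrt{4\pi a_W}\,\|\Sigma\| .
\]
We may assume $\delta\le1$. Taking $\varphi=\phi_W$ in \eqref{eq:a} shows that $4\pi a\le4\pi+\int V$. By \eqref{eq:apriori} and \eqref{eq:Lambda}, we then have $s\le C'\sqrt\delta\,(1+s)$, where $C'$ depends only on $V$ and $\rho$. We choose $\delta$ so that this implies $s\le\frac1{100}$. Then $\Lambda\le21.4$ and $\int Vg\le23$.

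\step{A lower bound on $w$} We claim that $w(k)\ge-15$ for all $k>2$. Suppose that $k>2$ and $w(k)<-1$. Since $w$ tends to $0$ at infinity, there is $k_2>k$ with $w(k_2)=-1$, that is, with $\sigma(k_2)=-k_2^2/4$. As $\Sigma\ge0$, we have $2e\ge|\sigma(k_2)|>1$, so $\Lambda\ge0.9$. Therefore
\[
2\sigma(2)\ge\Lambda\sin(2.1)-2s>0,
\]
and $w(2)>0$ by \eqref{eq:quad}. So there is also $k_1\in(2,k)$ with $w(k_1)=-1$. For $i=1,2$,
\[
-21.4\le F(k_i)\le-\frac{k_i^3}4+\frac{k_i}{100}<0 .
\]
The outer inequalities force $k_i<4.45$. The negativity of $F(k_i)$ forces $k_i>\frac{20}{21}\pi>2.99$.

For $k'\in[2.99,4.45]$ and $x$ in the support of $V$, we have $k'|x|\in(\frac\pi2,\frac{3\pi}2)$. Hence $F$ is non-increasing on this interval, and
\[
k\,\sigma(k)\le F(k_1)+\frac{k}{100}\le-\frac{2.99^3}{4}+0.09<-6 .
\]
By \eqref{eq:quad},
\[
\frac1{|w(k)|}\ge\frac{|w(k)|}{(1+|w(k)|)^2}=\frac{|\sigma(k)|}{k^2}>\frac6{4.45^3}>\frac1{15},
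\]
which proves the claim.

\step{Conclusion} For $|k|\le2$ we have $\hat V>0$ and $w\le1$. For $|k|>2$ we have $|w|\le15$. So $\hat Vw\le15|\hat V|$ everywhere, and
\[
\rho\int V=\int Vg+\int\hat Vw\dk\le23+15\int|\hat V|\dk .
\]
This contradicts $\rho>\rho_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}(iv)]
The first statement is Lemma~\ref{lem:shell} with $W=0$. For the second, note that $\hat V$ decays rapidly, so we can choose $A$ with $8\pi A(1+k^2)^{-2}>|\hat V(k)|$ for all $k$. For $0<\varepsilon\le1$ let
\[
W(x)=A\,\varepsilon^{-3}e^{-|x|/\varepsilon},\qquad\text{so that}\qquad\hat W(k)=\frac{8\pi A}{(1+\varepsilon^2k^2)^2}>|\hat V(k)| .
\]
Then $v=V+W$ is soft and $\hat v>0$. Taking $\varphi=\min(1,\sqrt\varepsilon/|x|)$ in \eqref{eq:a} gives
\[
4\pi a_W\le4\pi\sqrt\varepsilon+\int_{|x|>\sqrt\varepsilon}W\longrightarrow0\qquad(\varepsilon\to0).
\]
So Lemma~\ref{lem:shell} applies when $\varepsilon$ is small.
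\end{proof}

\end{document}
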